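\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Hitting Diamonds within a Factor of 2.781}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diamond hitting set problem asks for a cheapest set of vertices whose deletion makes the cycles of a vertex-weighted graph pairwise edge-disjoint. We give a deterministic $2.781$-approximation algorithm, based on LP rounding. This improves the factor $9$ of Fiorini, Joret and Pietropaoli. The same factor holds if the remaining cycles must also belong to any prescribed family that can be recognized in polynomial time. In particular, the factor for weighted even cycle transversal drops from $10$ to $2.781$.
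\end{abstract}

\maketitle

{\small {\sc Keywords}: Approximation algorithm, iterative rounding, cactus vertex deletion.}

\section{Introduction}

A \emph{diamond} is a graph formed by three internally disjoint paths with the same two ends. In the \emph{diamond hitting set problem} we are given a graph $G$, possibly with parallel edges, and non-negative vertex costs. We seek a cheapest set $X$ of vertices meeting every diamond of $G$. Equivalently, no two cycles of $G-X$ may have a common edge, so that every component of $G-X$ is a cactus.

The problem comes right after vertex cover and feedback vertex set, where one path and two paths take the place of three. Both of those can be approximated within a factor of $2$. For diamonds, Fiorini, Joret and Pietropaoli~\cite{FJP} obtained the factor $9$. In this paper we lower it to $2.781$.

\subsection{Background and Related Work}

Factor $2$ for feedback vertex set is due to Bafna, Berman and Fujito~\cite{BBF} and to Becker and Geiger~\cite{BG}. Chudak, Goemans, Hochbaum and Williamson~\cite{CGHW} explained these algorithms through inequalities that count the edges of a forest. The primal-dual algorithm of~\cite{FJP} uses similar inequalities for cacti, with correction terms for short cycles.

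Constant factors are now known in much greater generality. They were obtained by Fomin, Lokshtanov, Misra and Saurabh~\cite{FLMS} for hitting planar minors in unweighted graphs, by Kim, Lee and Thilikos~\cite{KLT} for weighted bond cover, and by W{\l}odarczyk~\cite{W} for weighted deletion to bounded treewidth. To our knowledge, $9$ has remained the best published factor for weighted diamond hitting set. For the related problem of hitting all even cycles, the known factor is $10$~\cite{MRRS,GKMS}, which G\"oke, Koenemann, Mnich and Sun~\cite{GKMS} improved to $47/7$ on planar graphs.

Hitting diamonds is at least as hard to approximate as vertex cover~\cite{FJP}. Hence a constant factor below $2$ is NP-hard to achieve under the Unique Games Conjecture~\cite{KR}, and unconditionally according to a recent preprint~\cite{OAI}.

The work closest to ours in technique is that of Chandrasekaran, Chekuri and Kulkarni~\cite{CCK}, which builds on~\cite{CCFKW}. They study the feedback vertex set relaxation given by
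\begin{equation}\label{eq:esd}
\sum_{v\in V(F)}(d_F(v)-1)\,x_v\ge |F|-|V(F)|+1
\end{equation}
for all non-empty edge sets $F$. They prove that, if the graph has a cycle, every extreme point has a coordinate of value at least $1/2$. Like them, we use the edge values $1-x_u-x_v$ and the fact that these are positive below the threshold $1/2$.

\subsection{Contribution and Key Ideas}

We treat a more general problem. Some cycles of $G$ are declared \emph{allowed}, and we assume only that one can test in polynomial time whether a given cycle is allowed. A set $X$ is \emph{feasible} if the cycles of $G-X$ are allowed and pairwise edge-disjoint. We find a feasible set of cost at most $2.781$ times the optimum (Theorem~\ref{thm:main}). Allowing all cycles gives diamond hitting set. Allowing the odd cycles gives even cycle transversal, since every diamond contains an even cycle.

The first idea is to decide in advance which cycles may survive. Given a fractional solution $x$, we greedily select edge-disjoint cycles of small $x$-weight, call them \emph{protected}, and hit all the others.

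The second idea is a rounding lemma for this task. It loses a factor of $2$ under constraints that are weaker than~\eqref{eq:esd} in two ways. The coefficient $d_F(v)-1$ is raised to $d_F(v)$, and each protected cycle in $F$ earns a credit. The credits prevent the usual uncrossing of tight sets, so we relax the system further whenever a set becomes tight.

The third idea is that this slack pays for the cycles we did not protect. If a scaled copy of $x$ violates the weaker constraints, then a discharging argument on fractional cycle packings yields a valid inequality violated by $x$ itself. We can then use the round-or-cut method of Carr, Fleischer, Leung and Phillips~\cite{CFLP}.

We do not reach the lower bound: whether the factor $2$ is achievable remains open.

Section~\ref{sec:prelim} collects notation and tools. The rounding lemma is proved in Section~\ref{sec:round}, and the valid inequalities are studied in Section~\ref{sec:cut}. Section~\ref{sec:algo} gives the algorithm.

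\section{Preliminaries}\label{sec:prelim}

The input graph has no loops, and two parallel edges form a cycle. The costs $c_v$ are non-negative integers, and $OPT$ is the minimum cost of a feasible set. For a vector $x$ indexed by vertices, the \emph{weight} of a subgraph $K$ is $x(K):=\sum_{v\in V(K)}x_v$. For an edge set $F$, we write $r(F)$ for the size of a largest forest in $F$.

An inequality is \emph{valid} if the incidence vector of every feasible set satisfies it. The \emph{diamond inequalities} $x(D)\ge1$, one for each diamond $D$, are valid. They can be separated by one minimum cost flow computation for each pair of vertices. The union of two distinct cycles with a common edge contains a diamond. So if $x\ge0$ satisfies the diamond inequalities, then
\begin{equation}\label{eq:overlap}
x(N)+x(N')\ge 1+x(P)
\end{equation}
whenever two distinct cycles $N,N'$ both contain a path $P$ with at least one edge.

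We use the following standard facts.
\begin{itemize}
\item A supermodular set function can be maximized in polynomial time~\cite{GLS}.
\item Given a separation oracle for a polyhedron that is defined by inequalities of polynomial encoding length, the ellipsoid method tests it for emptiness and optimizes over it in polynomial time~\cite{GLS}.
\item For non-negative lengths, the $k$ shortest paths between two vertices can be listed in time polynomial in $k$ and the input size~\cite{Yen}. The same therefore holds for the $k$ shortest cycles through a given edge.
\end{itemize}

\section{Rounding with protected cycles}\label{sec:round}

In this section, $H=(V,E)$ is a graph and $\F$ is a family of pairwise edge-disjoint cycles of $H$, called \emph{protected}. For $w\in[0,\frac12]^V$, the \emph{excess} of $F\subseteq E$ is
\[
g_w(F):=\sum_{uv\in F}(1-w_u-w_v)-\sum_{C\in\F:\,E(C)\subseteq F}\big(1-w(C)\big)-r(F).
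\]
For disjoint edge sets $S$ and $F$, let $g_w(F\mid S):=g_w(S\cup F)-g_w(S)$. We first show how to find a set of positive excess, and then how to round $w$ if there is none.

\subsection{Finding a set of positive excess}

\begin{lemma}\label{lem:sep}
Given a rational $w\in[0,\frac12]^V$ and disjoint sets $S,L\subseteq E$, one can find in polynomial time a set $F\subseteq L$ with $g_w(F\mid S)>0$, or decide that none exists.
\end{lemma}

\begin{proof}
Let $J$ be the graph with edge set $L$ whose vertices are the components of $(V,S)$; it may have loops. Give each edge $e=uv$ the length $\ell_e:=w_u+w_v\le1$. We consider only those $C\in\F$ for which $Q_C:=E(C)\setminus S$ is a non-empty subset of $L$. In $J$, the set $Q_C$ forms a connected subgraph with even degrees, of total length $M_C\le2w(C)$. With $\gamma_C:=1-w(C)$, we have
\[
g_w(F\mid S)=\sum_{e\in F}(1-\ell_e)-\sum_{C:\,Q_C\subseteq F}\gamma_C-r_J(F),
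\]
where $r_J$ is the rank in $J$.

Suppose $\gamma_C>0$, so that $M_C<2$. If $Q_C$ is not a cycle of $J$, then it contains two edge-disjoint cycles. One of them has length less than $1$, and we return it. Otherwise let $\theta_C:=M_C-w(C)=-g_w(Q_C\mid S)$, and return $Q_C$ if $\theta_C<0$. We may thus assume that $Q_C$ is a cycle and $0\le\theta_C\le M_C/2<1$.

For a non-empty set $A\subseteq V(Q_C)$, let $\spn(A)$ be the length of a shortest path in $Q_C$ containing $A$. Put
\[
\varphi_C(A):=1+\min\{\theta_C,\spn(A)\},\qquad \varphi_C(\varnothing):=0.
\]
This function is submodular. For two disjoint non-empty sets, the submodular inequality holds because $\varphi_C$ lies between $1$ and $2$ on non-empty sets. For sets containing a common vertex $a$, view $Q_C$ as a circle of circumference $M_C$, whose diameters have total measure $M_C/2$. Then $\min\{M_C/2,\spn(A)\}$ is the measure of the set of diameters separating $a$ from some point of $A$. This is a coverage function of $A$, and it stays submodular when truncated at $\theta_C$.

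Call an edge of $J$ \emph{ordinary} if it lies in no $Q_C$ with $\gamma_C>0$. For $U\subseteq V(J)$, write $A_C:=U\cap V(Q_C)$ and
\[
\Psi(U):=1-|U|+\sum_{\substack{e\in E(J[U])\\ e\text{ ordinary}}}(1-\ell_e)
+\sum_{\substack{\gamma_C\le0\\ V(Q_C)\subseteq U}}|\gamma_C|
+\sum_{\gamma_C>0}\big(|A_C|-\varphi_C(A_C)\big).
\]
Since $\Psi$ is supermodular, we can maximize it over the non-empty sets $U$.

Suppose $\Psi(U)>0$ with $U\neq\varnothing$. Put in $F$ the ordinary edges of $J[U]$. For each $C$ with $\gamma_C>0$ and $A_C\ne\varnothing$, add all of $Q_C$ if $\theta_C<\spn(A_C)$, and otherwise add a shortest path of $Q_C$ containing $A_C$. In both cases, the contribution of the added part to the first two sums in $g_w(F\mid S)$, minus its number of vertices outside $U$, equals $|A_C|-\varphi_C(A_C)$. As $r_J(F)\le|U\cup V(F)|-1$, we get $g_w(F\mid S)\ge\Psi(U)>0$.

Conversely, suppose $g_w(F\mid S)>0$. By additivity we may take $F$ connected in $J$. Let $U:=V(F)$, and consider $C$ with $\gamma_C>0$ and $A_C\neq\varnothing$. If $Q_C\subseteq F$, then its contribution is $|A_C|-1-\theta_C$. Otherwise, $A_C$ cuts $Q_C$ into $|A_C|$ arcs, and $F\cap Q_C$ consists of some but not all of them. Apart from a longest one, the missing arcs have length at most $M_C/2<1$. So the contribution of $F\cap Q_C$ is at most the sum of $1-\text{length}$ over all arcs but that one, which is at most $|A_C|-1-\spn(A_C)$. Hence $\Psi(U)\ge g_w(F\mid S)>0$.
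\end{proof}

\subsection{The rounding lemma}

\begin{lemma}\label{lem:round}
Let $w\in[0,\frac12]^V$ be rational, with $g_w(F)\le0$ for all $F\subseteq E$. Then one can find in polynomial time a set $X\subseteq V$ of cost at most $2\sum_v c_vw_v$ such that every cycle of $H-X$ is protected.
\end{lemma}

\begin{proof}
We move $w$ to $\{0,\frac12\}^V$ without increasing its cost, in the spirit of pipage rounding~\cite{AS}. At any time, let $X:=\{v:w_v=\frac12\}$. A vertex $v$ is \emph{fractional} if $0<w_v<\frac12$; only such coordinates will change. An edge is \emph{present} if it has no end in $X$.

We maintain an ordered partition $(E_1,\dots,E_k)$ of $E$ into non-empty \emph{layers}. With $S_i:=E_1\cup\dots\cup E_i$, we require
\begin{equation}\label{eq:inv}
g_w(F\mid S_{i-1})\le0\quad\text{for each $i$ and each set $F$ of present edges of $E_i$.}
\end{equation}
Initially all edges are in one layer. If equality holds in~\eqref{eq:inv} for some $F$ with $\varnothing\ne F\ne E_i$, we may \emph{split} $E_i$ into $F$ followed by $E_i\setminus F$. This preserves~\eqref{eq:inv}, because $g_w(F'\mid S_{i-1}\cup F)=g_w(F\cup F'\mid S_{i-1})$. A layer $E_i$ is \emph{tight} if all its edges are present and $g_w(E_i\mid S_{i-1})=0$.

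A present edge $e=uv$ of $E_i$ is of one of two kinds.
\begin{enumerate}
\item[(a)] It is the only edge outside $S_{i-1}$ of some $C\in\F$. Then $g_w(\{e\}\mid S_{i-1})=w(C)-w_u-w_v$. By~\eqref{eq:inv} this is zero, so $w$ vanishes on $C-\{u,v\}$.
\item[(b)] There is no such $C$. Since $w_u+w_v<1$, \eqref{eq:inv} forces $e$ to join two different components of $(V,S_{i-1})$. Then $g_w(\{e\}\mid S_{i-1})=-w_u-w_v$.
\end{enumerate}

\begin{claim}\label{cl:direction}
Suppose that there are $f\ge1$ fractional vertices and that no split with $|F|\le2$ is possible. Then at most $f-1$ of the equations $g_w(E_i\mid S_{i-1})=0$ of the tight layers involve a fractional coordinate.
\end{claim}

\begin{proof}
Call a component of $(V,S_i)$ \emph{live} if it contains a fractional vertex, and \emph{dead} otherwise. There are $f$ live components for $i=0$. So at most $f-1$ layers merge two or more live components. Let $E_i$ be any other tight layer, and write $S:=S_{i-1}$. We show that its equation involves only coordinates equal to zero. If $|E_i|=1$, this follows from (a) and~(b).

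Suppose $|E_i|\ge2$. No single edge can be split off, so every edge of $E_i$ is of kind~(b) and has a fractional end. Its other end lies in a dead component of $(V,S)$, and thus has value $0$. For a dead component $Z$, let $F_Z$ be the set of edges of $E_i$ with an end in $Z$. These sets partition $E_i$, and all edges of $F_Z$ lead to the same live component.

Take distinct $e,e'\in F_Z$, with fractional ends $a,a'$. Together they raise the rank by one, while $(1-w_a)+(1-w_{a'})>1$. By~\eqref{eq:inv}, some $C\in\F$ must have $E(C)\setminus S=\{e,e'\}$. Since protected cycles are edge-disjoint, $|F_Z|\le2$. Moreover, a cycle in $S\cup E_i$ that uses one edge of $F_Z$ must use two. So the cycles just found are the only protected cycles completed by $E_i$, and
\[
0=g_w(E_i\mid S)=\sum_Z g_w(F_Z\mid S).
\]
By~\eqref{eq:inv}, each term is zero. As no $F_Z$ can be split off, $E_i=F_Z=\{e,e'\}$ for a single $Z$, and the equation of the layer reads $w(C)-w_a-w_{a'}=0$.

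If $a=a'$, then $C-a$ lies in $Z$, so $w_a=w(C-a)$ is a multiple of $\frac12$. This contradicts the fact that $a$ is fractional. Hence $a\ne a'$, and the equation involves only the vertices of $C-\{a,a'\}$, all of value zero.
\end{proof}

Repeat the following round. First make splits with $|F|\le2$ as long as possible, and stop if no vertex is fractional. Otherwise, Claim~\ref{cl:direction} gives a non-zero vector $d$, supported on the fractional vertices, along which all tight layers keep their equations. Choose its sign so that $\sum_vc_vd_v\le0$. Move $w$ along $d$ as far as~\eqref{eq:inv} and the bounds $0\le w_v\le\frac12$ permit. Then a fractional coordinate reaches $0$ or $\frac12$, or a constraint with $F\ne E_i$ blocks the move and we split, or a new layer becomes tight.

At most $|V|$ coordinates are fixed and at most $|E|$ splits are made. Between two such events there are at most $|E|$ rounds of the third type. The coefficients of $w$ in~\eqref{eq:inv} are small integers, so $d$ can be chosen integral and of encoding length polynomial in the size of $H$. Each move then adds only polynomially many bits to the common denominator of $w$. The step length and a blocking constraint are found by binary search with Lemma~\ref{lem:sep}. The process therefore takes polynomial time.

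At the end, $X$ costs exactly twice as much as the final $w$, hence at most twice as much as the initial $w$. Every present edge satisfies~\eqref{eq:inv} with equality, so it is a layer by itself. List the edges of $H-X$ in the order of the layers. An edge that closes a cycle with earlier ones is of kind~(a), so it is the last edge of a protected cycle lying in $H-X$. Thus the dimension of the cycle space of $H-X$ is at most the number of protected cycles in $H-X$. These cycles are edge-disjoint, so they form a basis. Every cycle of $H-X$ is then an edge-disjoint union of protected cycles, and is therefore protected.
\end{proof}

\section{The packing inequalities}\label{sec:cut}

From now on,
\[
\rho:=2.781,\qquad \tau:=1/\rho,\qquad \lambda:=1-\tau .
\]
Note that $0.3595<\tau<0.36$ and $\lambda\rho=\rho-1$. In this section, $x\in[0,1]^{V(G)}$ is a rational vector satisfying the diamond inequalities. Let $H$ be the subgraph of $G$ induced by the vertices with $x_v<\tau$, and let $w_v:=\rho x_v/2<\frac12$ for these vertices. We choose the protected cycles, and then show that a set of positive excess yields a valid inequality violated by $x$.

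\subsection{Choosing the protected cycles}\label{sec:greedy}

Start with $\F=\varnothing$. While $H$ has a cycle $C$ with $x(C)<2\tau$ that is edge-disjoint from all members of $\F$, add such a cycle of least weight $x(C)$.

Every protected cycle has $w(C)<1$. Every unprotected cycle $N$ of $H$ with $x(N)<2\tau$ shares an edge with a protected cycle. The first such cycle to be selected, denoted by $C_N$, satisfies $x(C_N)\le x(N)$. By~\eqref{eq:overlap}, it follows that
\begin{equation}\label{eq:half}
x(N)\ge\tfrac12\quad\text{for every unprotected cycle $N$ of $H$.}
\end{equation}

Call a subgraph $K$ of $H$ a \emph{core} if it is a single block and contains a diamond. Its \emph{branch vertices} are those of degree at least $3$ in $K$. Its \emph{threads} are the paths between two branch vertices whose internal vertices have degree $2$ in $K$. The threads partition $E(K)$, and every cycle of $K$ is the union of at least two of them. For a thread $P$ with ends $u,v$, put
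\[
t_P:=x(P),\qquad a_P:=x_u+x_v,\qquad z_P:=t_P-a_P,\qquad m_P:=a_P/2+z_P.
\]
Then $x(N)=\sum_{P\subseteq N}m_P$ for every cycle $N$ of $K$. Let $B$ be the set of branch vertices of $K$, and $\F_K$ the set of protected cycles in $K$. Summing along each thread gives
\begin{equation}\label{eq:core}
g_w(E(K))=\sum_P(1-\rho m_P)-\sum_{C\in\F_K}\big(1-w(C)\big)-|B|+1.
\end{equation}

\begin{lemma}\label{lem:core}
From a set of positive excess, one can compute in polynomial time a core $K$ with $g_w(E(K))>0$ and $t_P<1$ for all threads $P$.
\end{lemma}

\begin{proof}
The excess is additive over blocks, so some block has positive excess. A single edge has excess at most $0$. A protected cycle $C$ has excess $-w(C)\le 0$. An unprotected cycle $N$ has excess $1-\rho x(N)<0$, by~\eqref{eq:half}. So the block is a core. If it has a thread with $t_P\ge1$, then $m_P\ge\frac12$, and deleting the edges of $P$ raises the excess by at least $\rho m_P-1>0$. In that case, delete them and start again.
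\end{proof}

\subsection{The packing LP and its dual}

Fix a core $K$ as in Lemma~\ref{lem:core}, and a vertex $v_0\in B$. Let $d(v)$ denote the degree in $K$.

For each thread $P$, choose a lightest unprotected cycle of $K$ containing $P$, and call it \emph{special} if its weight is less than $2\tau$. It can be found among the two lightest cycles containing $P$. For each vertex $b$ with $d(b)=3$, define a vertex $u_b$ as follows. If two threads at $b$ have the same other end $u$, and $x_u>x_b$, then $u_b:=u$. Otherwise $u_b:=b$. Every cycle of $K$ through $b$ contains $u_b$.

The \emph{packing LP} has a variable $y_N\ge0$ for each cycle $N$ of $K$:
\begin{alignat}{2}
\nonumber \nu:=\max\ \sum_N y_N\quad\text{s.t.}\quad& &&\\
\label{eq:pa}\sum_{N\supseteq P}y_N&\le1-x(P)&\qquad&\text{for every thread $P$,}\\
\label{eq:pb}\sum_{N\ni b}y_N&\le1-x_{u_b}&&\text{for every $b$ with $d(b)=3$,}\\
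\label{eq:pc}y_N&\le x(C_N)&&\text{for every special cycle $N$.}
\end{alignat}

\begin{lemma}\label{lem:cut}
Suppose that
\begin{equation}\label{eq:goal}
\nu<\sum_P\big(1-x(P)\big)-\sum_{v\in B\setminus\{v_0\}}(1-x_v).
\end{equation}
Then a valid inequality violated by $x$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The dual LP has polynomially many variables $\alpha_P,\alpha_b,\alpha_N\ge0$. It requires that, for each cycle, the variables of the constraints containing that cycle sum to at least $1$. To separate, check the special cycles directly. If there are $k$ of them, then a shortest non-special cycle for the lengths $\alpha_P,\alpha_b$ is found by listing the $k+1$ shortest cycles through each thread. So we can compute an optimal dual solution $\alpha$. We may assume $\alpha_P\le1$ for all $P$.

Consider the following \emph{packing inequality} in the variables $\chi_v$:
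\begin{equation}\label{eq:packing}
\sum_P(1-\alpha_P)\big(1-\chi(P)\big)\le\sum_{v\in B\setminus\{v_0\}}(1-\chi_v)+\sum_b\alpha_b(1-\chi_{u_b})+\sum_{N\text{ special}}\alpha_N\,\chi(C_N).
\end{equation}
By LP duality and~\eqref{eq:goal}, it fails for $\chi=x$.

To see that it is valid, let $\chi$ be the incidence vector of a feasible set $X$. Let $I_P$ be $1$ if $P$ avoids $X$, and $0$ otherwise. Let $q$ be the number of cycles of $K-X$. The vertices of $B\setminus X$ and the threads avoiding $X$ form a graph with at least $1-\chi_{v_0}$ components, so
\[
q\ge\sum_PI_P-\sum_{v\in B\setminus\{v_0\}}(1-\chi_v).
\]
The cycles of $G-X$ are edge-disjoint. Hence at most $I_P$ cycles of $K-X$ contain $P$, and at most $1-\chi_{u_b}$ contain a vertex $b$ of degree $3$. Also, a special cycle $N$ can survive only if $X$ meets $C_N$. Summing the dual constraints over the cycles of $K-X$ gives
\[
q\le\sum_P\alpha_PI_P+\sum_b\alpha_b(1-\chi_{u_b})+\sum_{N\text{ special}}\alpha_N\,\chi(C_N).
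\]
These two bounds imply~\eqref{eq:packing}, since $I_P\ge1-\chi(P)$ and $\alpha_P\le1$.
\end{proof}

\subsection{Bounding the packing LP}

\begin{lemma}\label{lem:key}
Inequality~\eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Define the \emph{supply} of a branch vertex $v$ by
\[
s_v:=\frac{d(v)}2\big(\tau-(3-\rho)x_v\big)-(\tau-x_v).
\]
By~\eqref{eq:core}, the right-hand side of~\eqref{eq:goal} equals
\[
\lambda\,g_w(E(K))+(\tau-x_{v_0})+(\rho-2)\sum_Pz_P+\sum_{v\in B}s_v+\lambda\sum_{C\in\F_K}\big(1-w(C)\big).
\]
The first two terms are positive. So it suffices to show that every solution $y$ of the packing LP satisfies
\begin{equation}\label{eq:goal2}
\sum_Ny_N-\lambda\sum_{C\in\F_K}\big(1-w(C)\big)\le0.781\sum_Pz_P+\sum_{v\in B}s_v.
\end{equation}

We first move the left-hand side to the threads. For a cycle $N$ of $K$, put
\[
\begin{array}{llll}
\xi_N:=x(N),&\omega_N:=y_N/\xi_N,&k_N:=0&\text{if $N$ is unprotected,}\\[2pt]
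\xi_N:=2\tau,&\omega_N:=\min\{y_N,\lambda\}/\xi_N,&k_N:=\max\{y_N-\lambda,0\}&\text{if $N$ is protected.}
\end{array}
\]
A protected cycle $C$ has $w(C)=x(C)/\xi_C<1$, and so
\[
y_C-\lambda\big(1-w(C)\big)\le y_C-\min\{y_C,\lambda\}\big(1-w(C)\big)=\omega_C\,x(C)+k_C.
\]
The left-hand side of~\eqref{eq:goal2} is therefore at most $\sum_N(\omega_N\,x(N)+k_N)$. For a thread $P$, let $\Omega_P:=\sum_{N\supseteq P}\omega_N$ and $k_P:=\sum_{N\supseteq P}k_N$, and define its \emph{demand} by
\[
D_P:=m_P\Omega_P+k_P/2-0.781\,z_P.
\]
Since every cycle has at least two threads, \eqref{eq:goal2} follows from
\begin{equation}\label{eq:goal3}
\sum_PD_P\le\sum_{v\in B}s_v.
\end{equation}

We prove this by discharging, and drop the index $P$ when the thread is clear. We have $\omega_N\xi_N\le y_N$ and, by~\eqref{eq:half}, $\xi_N\ge\max\{\frac12,x(N)\}$. By~\eqref{eq:overlap},
\begin{equation}\label{eq:xi}
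\xi_N+\xi_{N'}\ge1+t_P\quad\text{for distinct cycles $N,N'\supseteq P$.}
\end{equation}

\begin{claim}\label{cl:omega}
Every thread satisfies $\Omega\le2(1-t)$, $t\,\Omega\le1-t$ and $\Omega\le2/(1+2t)$.
\end{claim}

\begin{proof}
Let $\xi$ be the least $\xi_N$ among the cycles containing the thread. By~\eqref{eq:pa}, $\Omega\le(1-t)/\xi$. This gives the first two bounds, as $\xi\ge\max\{\frac12,t\}$. Since $(1-t)(1+2t)\le\min\{\frac98,1+t\}$, it also gives the third bound if $\xi\ge\frac9{16}$ or $\xi\ge\frac{1+t}2$.

In the remaining case $\xi<2\tau$, so $\xi$ is attained by a special cycle $N$. By~\eqref{eq:pc}, $\omega_N\le x(C_N)/x(N)\le1$. By~\eqref{eq:pa} and~\eqref{eq:xi},
\[
\Omega\le\omega_N+\frac{1-t-\omega_N\xi}{1+t-\xi}\le2-\frac{2t}{1+t-\xi}\le\frac2{1+2t}.
\]
The second step uses $\omega_N\le1$ and $\xi<\frac{1+t}2$, and the third uses $\xi\ge\frac12$.
\end{proof}

For $v\in B$, let $p_v:=\tau/4+0.1405\,x_v$; note that $0.1405=(2\rho-5)/4$. Since $x_v<\tau$, we have $p_v\ge\frac38x_v$, and
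\begin{equation}\label{eq:supply}
s_v\ge d(v)\,p_v\ \text{ if }d(v)\ge4,\qquad s_v=\tau/2+0.6715\,x_v\ \text{ if }d(v)=3.
\end{equation}

\begin{claim}\label{cl:thread}
A thread with ends $u,v$ satisfies $D\le p_u+p_v=\tau/2+0.1405\,a$.
\end{claim}

\begin{proof}
First suppose $k=0$. Then
\[
D-0.1405\,a=t\,\Omega/2-0.1405\,t+z\,(\Omega/2-0.6405).
\]
If the last bracket is positive, we use $z\le t$ and Claim~\ref{cl:omega}. The expression is then at most $\frac{2t}{1+2t}-\frac34t$, which is less than $\frac16<\tau/2$ because $18t^2-11t+2>0$. Otherwise, the expression is at most
\[
\min\Big\{\frac t{1+2t},\frac{1-t}2\Big\}-0.1405\,t .
\]
This function increases up to $t=\frac12$ and decreases afterwards. Its maximum is $0.17975<\tau/2$.

Now suppose $k>0$. The thread lies on a protected cycle $C$ with $y_C=\lambda+k$ and $\omega_C=(\rho-1)/2=0.8905$. By~\eqref{eq:pa}, the other cycles through it have total $y$-value at most $\tau-t-k$. Hence $t+k\le\tau$ and $\Omega\le0.8905+2(\tau-t-k)$. Using $2m=t+z\le\frac12+z$, we get
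\begin{align*}
D&\le0.8905\,(a/2+z)+(\tfrac12+z)(\tau-t-k)+k/2-0.781\,z\\
&\le\tau/2+(0.44525-0.5)\,a+(0.8905-0.5+\tau-0.781)\,z\le\tau/2.\qedhere
\end{align*}
\end{proof}

Call a thread \emph{loaded} if $\Omega>\frac34$. Call a vertex \emph{critical} if it has degree $3$ and its three threads are loaded. A thread that is not loaded has $k=0$, since $k>0$ implies $\Omega\ge0.8905$. A thread at a critical vertex $b$ also has $k=0$. Otherwise a protected cycle with $y_C>\lambda$ would pass through $b$, and by~\eqref{eq:pb} the thread at $b$ outside this cycle would have $\Omega\le2\tau<\frac34$.

Each end $v$ of a thread pays it the amount
\[
\begin{cases}
\frac38x_v&\text{if the thread is not loaded,}\\
p_v&\text{if the thread is loaded and $v$ is not critical,}\\
\frac t2(\Omega-0.7)+0.35\,x_v&\text{if $v$ is critical.}
\end{cases}
\]

\begin{claim}\label{cl:receive}
Every thread receives at least its demand.
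\end{claim}

\begin{proof}
If the thread is not loaded, then $D\le\frac34m-0.781z\le\frac38a$. If it is loaded and has no critical end, apply Claim~\ref{cl:thread}. If both ends are critical, it receives
\[
z(\Omega-0.7)+a(\Omega-0.35)\ge z(\Omega-0.781)+a\Omega/2=D.
\]
Finally, suppose that exactly one end is critical, and let $u$ be the other end. By Claim~\ref{cl:omega}, $\Omega\le2(1-x_u-z)$. After the critical end has paid, the remaining demand is
\[
z\,(\Omega/2-0.431)+0.35\,x_u\le z\,(0.569-x_u-z)+0.35\,x_u\le\frac{(0.569-x_u)^2}4+0.35\,x_u.
\]
The convex function $(0.569-x_u)^2/4+0.2095\,x_u$ is less than $0.087<\tau/4$ at both $x_u=0$ and $x_u=0.36$. So the remaining demand is at most $p_u$.
\end{proof}

\begin{claim}\label{cl:pay}
Every branch vertex pays at most its supply.
\end{claim}

\begin{proof}
For degree at least $4$, this follows from~\eqref{eq:supply}. A non-critical vertex $v$ of degree $3$ pays at most $2p_v+\frac38x_v=\tau/2+0.656\,x_v\le s_v$.

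Let $b$ be critical, with threads $P_1,P_2,P_3$ and corresponding values $t_i,\Omega_i$. Put $\beta:=x_b$, $\kappa:=x_{u_b}\ge\beta$, and
\[
\sigma:=\sum_{i=1}^3t_i(\Omega_i-0.7).
\]
The vertex $b$ pays $\sigma/2+1.05\,\beta$. By~\eqref{eq:supply}, we must show that
\begin{equation}\label{eq:crit}
\sigma+0.757\,\beta\le\tau.
\end{equation}

The \emph{rate} of a cycle $N$ containing $P_i$ and $P_j$, where $i\ne j$, is $(t_i+t_j)/\xi_N$. Let $R$ be the largest rate, attained, say, by a cycle $N_0\supseteq P_1\cup P_2$. Let $t_3'$ be the minimum of $R\xi_N-t_i$ over $i\in\{1,2\}$ and all cycles $N\supseteq P_i\cup P_3$. Say it is attained by $N_1\supseteq P_1\cup P_3$. Then $t'_3\ge t_3$, and all rates stay at most $R$ when $t_3$ is replaced by $t_3'$. By~\eqref{eq:pb} and~\eqref{eq:xi},
\begin{align*}
t_1\Omega_1+t_2\Omega_2+t_3'\Omega_3&\le R\sum_{N\ni b}\omega_N\xi_N\le R(1-\kappa),\\
t_1+t_2+t_3'&=R\xi_{N_0}+R\xi_{N_1}-t_1\ge R(1+t_1)-t_1.
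\end{align*}
Since $\Omega_3>0.7$, replacing $t_3$ by $t_3'$ does not decrease $\sigma$. Therefore
\begin{equation}\label{eq:sigma}
\sigma\le R(0.3-\kappa)+0.7(1-R)\,t_1.
\end{equation}

\emph{Case 1: $R\le1$.} As $t_2,t_3\ge\beta$, every cycle $N\supseteq P_1$ has $t_1+\beta\le R\xi_N$. So~\eqref{eq:pa} gives $(t_1+\beta)\Omega_1\le R(1-t_1)$. With $\Omega_1>\frac34$, this yields $t_1\le(4R-3\beta)/(3+4R)$. Substituting in~\eqref{eq:sigma} and using $\kappa\ge\beta$, we obtain
\[
\sigma\le\frac{3.7R-1.6R^2}{3+4R}-\frac{4R^2+0.9R+2.1}{3+4R}\,\beta\le0.315-0.64\,\beta.
\]
The last step holds because $1.6R^2-2.44R+0.945$ and $4R^2-1.66R+0.18$ have negative discriminants. Now~\eqref{eq:crit} follows, since $0.315+0.117\cdot0.36<\tau$.

\emph{Case 2: $R>1$.} Let $\beta'$ be the total weight of the common ends of $P_1$ and $P_2$. Then $t_1\ge\beta'$, and $\kappa\ge\beta'/2$ by the choice of $u_b$. Also $t_1+t_2\le\xi_{N_0}+\beta'$, so $R-1\le2\beta'$. From~\eqref{eq:sigma},
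\[
\sigma\le0.3-\kappa+(R-1)(0.3-\kappa-0.7\,t_1)\le0.3-\beta+\max\{0,\,2\beta'(0.3-1.2\,\beta')\}.
\]
The maximum is at most $0.0375$, and~\eqref{eq:crit} follows again.
\end{proof}

Claims~\ref{cl:receive} and~\ref{cl:pay} give~\eqref{eq:goal3}, which proves the lemma.
\end{proof}

The value of $\rho$ comes from the case $t=\frac12$, $z=0$ of Claim~\ref{cl:thread}. There we need $\frac1{2\rho}+\frac{2\rho-5}8\ge\frac14$, which for $\rho\ge2$ means $\rho\ge(7+\sqrt{17})/4=2.7807\ldots$

\section{A $2.781$-approximation algorithm}\label{sec:algo}

\subsection{The algorithm}

We run the ellipsoid method with Algorithm~\ref{algo} in place of a separation oracle.

\begin{algorithm}[H]
\caption{\label{algo}Rounding or cutting off a rational point $x\in[0,1]^{V(G)}$.}
\begin{itemize}
\item If $x$ violates a diamond inequality, return that inequality
\item Let $X_0:=\{v:x_v\ge\tau\}$, $H:=G-X_0$, and $w:=\rho x/2$ on $V(H)$
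\item Choose the protected cycles $\F$ in $H$ \hfill (Section~\ref{sec:greedy})
\item If some $C\in\F$ is not allowed, return the inequality $\chi(C)\ge1$
\item If $H$ has a set of positive excess \hfill (Lemma~\ref{lem:sep})
\begin{itemize}
\item compute a core $K$ of positive excess \hfill (Lemma~\ref{lem:core})
\item return its packing inequality \hfill (Lemma~\ref{lem:cut})
\end{itemize}
\item Round $w$ to a set $X_1\subseteq V(H)$ and return $X_0\cup X_1$ \hfill (Lemma~\ref{lem:round})
\end{itemize}
\end{algorithm}

\subsection{Analysis of the algorithm}

\begin{lemma}\label{lem:oracle}
Algorithm~\ref{algo} runs in polynomial time. It returns either a valid inequality violated by $x$, or a feasible set of cost at most $\rho\sum_vc_vx_v$.
\end{lemma}

\begin{proof}
If a protected cycle $C$ is not allowed, then $\chi(C)\ge1$ is valid, while $x(C)<2\tau<1$. A returned packing inequality is valid and violated, by Lemmas~\ref{lem:cut} and~\ref{lem:key}.

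If the last step is reached, then Lemma~\ref{lem:round} applies. All cycles of $G-(X_0\cup X_1)$ are protected, hence allowed and pairwise edge-disjoint. The cost of $X_0$ is at most $\rho\sum_{v\in X_0}c_vx_v$, and that of $X_1$ is at most $2\sum_{v\notin X_0}c_vw_v=\rho\sum_{v\notin X_0}c_vx_v$. The running time follows from the cited lemmas.
\end{proof}

\begin{theorem}\label{thm:main}
For every family of allowed cycles recognizable in polynomial time, a feasible set of cost at most $2.781\cdot OPT$ can be found in deterministic polynomial time. In particular, weighted diamond hitting set and weighted even cycle transversal admit $2.781$-approximation algorithms.
\end{theorem}

\begin{proof}
For an integer $T\ge0$, let $\mathcal P_T$ be the convex hull of the incidence vectors of feasible sets, intersected with the halfspace $\sum_vc_vx_v\le T$. This polytope is defined by inequalities of polynomial encoding length. Test it for emptiness with the ellipsoid method. For each query $x$, first check the bounds $0\le x_v\le1$ and the cost constraint, and then call Algorithm~\ref{algo}. If the method ends with a point of $\mathcal P_T$, query that point as well.

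If some call returns a feasible set, we stop and say that $T$ \emph{succeeds}. By Lemma~\ref{lem:oracle}, this set costs at most $\rho T$. Otherwise, every query was answered by a correct separating inequality. The method has then shown in polynomial time that $\mathcal P_T$ is empty, and so $OPT>T$.

The set $V(G)$ is feasible, so $T=\sum_vc_v$ succeeds. Binary search finds a successful $T$ such that $T=0$ or $T-1$ does not succeed. Then $T\le OPT$, and the set found for $T$ costs at most $\rho\cdot OPT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Ageev and M.~I. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8:307--328, 2004.

\bibitem{BBF} V.~Bafna, P.~Berman, and T.~Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. \emph{SIAM J. Discrete Math.} 12:289--297, 1999.

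\bibitem{BG} A.~Becker and D.~Geiger. Optimization of Pearl's method of conditioning and greedy-like approximation algorithms for the vertex feedback set problem. \emph{Artificial Intelligence} 83:167--188, 1996.

\bibitem{CFLP} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{Proc. SODA}, 2000.

\bibitem{CCFKW} K.~Chandrasekaran, C.~Chekuri, S.~Fiorini, S.~Kulkarni, and S.~Weltge. Polyhedral aspects of feedback vertex set and pseudoforest deletion set. arXiv:2303.12850.

\bibitem{CCK} K.~Chandrasekaran, C.~Chekuri, and S.~Kulkarni. An iterative rounding 2-approximation for feedback vertex set via AI-assisted proof of an extreme point property. arXiv:2609.04414, 2026.

\bibitem{CGHW} F.~A. Chudak, M.~X. Goemans, D.~S. Hochbaum, and D.~P. Williamson. A primal-dual interpretation of two 2-approximation algorithms for the feedback vertex set problem in undirected graphs. \emph{Oper. Res. Lett.} 22:111--118, 1998.

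\bibitem{FJP} S.~Fiorini, G.~Joret, and U.~Pietropaoli. Hitting diamonds and growing cacti. In \emph{Proc. IPCO}, 2010. arXiv:0911.4366.

\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. In \emph{Proc. FOCS}, 2012.

\bibitem{GKMS} A.~G\"oke, J.~Koenemann, M.~Mnich, and H.~Sun. Hitting weighted even cycles in planar graphs. In \emph{Proc. APPROX/RANDOM}, 2021. arXiv:2107.04763.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J. Comput. System Sci.} 74:335--349, 2008.

\bibitem{KLT} E.~J. Kim, E.~Lee, and D.~M. Thilikos. A constant-factor approximation for weighted bond cover. arXiv:2105.00857, 2021.

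\bibitem{MRRS} P.~Misra, V.~Raman, M.~S. Ramanujan, and S.~Saurabh. Parameterized algorithms for even cycle transversal. In \emph{Proc. WG}, 2012.

\bibitem{OAI} OpenAI. The factor-two hardness threshold for vertex cover. Preprint, github.com/openai/math, 2026.

\bibitem{W} M.~W{\l}odarczyk. Losing treewidth in the presence of weights. In \emph{Proc. SODA}, 2025.

\bibitem{Yen} J.~Y. Yen. Finding the $K$ shortest loopless paths in a network. \emph{Management Sci.} 17:712--716, 1971.

\end{thebibliography}

\end{document}
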